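\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{Maximum density of induced rainbow graphs of minimum degree five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{inducibility, rainbow graph, local density, iterated blow-up}

\begin{abstract}
A graph is \emph{rainbow} if its edges all have different colors. Iterated blow-ups show that a rainbow graph with $k$ vertices has inducibility at least $k!/(k^k-k)$. Cairncross, Mizgerd and Mubayi proved that equality holds for connected rainbow graphs of minimum degree at least $C\log k$, and for rainbow cliques with $k\geq 11$. We show that the degree does not have to grow with $k$: minimum degree 5 is enough. We also prove equality for the rainbow $K_5$, so a question of Huang on rainbow cliques has a positive answer for all $k\geq 5$. Stars show that for every $k\geq 3$ some condition beyond connectivity is needed. The proofs bound the density of copies at a single vertex by counting sequences.
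\end{abstract}

\maketitle

\section{Background}

Let $R$ be a graph with vertex set $[k]=\{1,2,\ldots,k\}$. We view $R$ as a \emph{rainbow graph} by giving each pair $ij$ the color $\chi_R(ij)=ij$ if $ij$ is an edge, and the color $\chi_R(ij)=0$ if it is not. A \emph{host} is a finite set $V$ with a coloring $\chi$ of its pairs by elements of $E(R)\cup\{0\}$. Pairs of color 0 are thought of as non-edges. A \emph{copy} of $R$ is a $k$-subset of $V$ which can be listed as $v_1,\ldots,v_k$ so that $\chi(v_iv_j)=\chi_R(ij)$ for all $i\neq j$.

If $R$ is connected and $k\geq 3$, a copy has only one such listing, and we say that $v_i$ has \emph{role} $i$ in the copy. For example, a vertex which meets the colors 12 and 13 within a copy has role 1.

Let $N(R,n)$ be the largest number of copies of $R$ in a host with $n$ vertices. By averaging, $N(R,n)/\binom nk$ is nonincreasing for $n\geq k$. Its limit is the \emph{inducibility} of $R$,
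\[
I(R)=\lim_{n\to\infty}\frac{N(R,n)}{\binom nk}.
\]

Inducibility was introduced for uncolored graphs by Pippenger and Golumbic \cite{PG}. Their iterated blow-up gives the lower bound $k!/(k^k-k)$ for every graph with $k$ vertices, and a basic problem is to decide when this bound is exact. It is exact for the 5-cycle \cite{BHLP} and for almost all graphs \cite{FHL}. See \cite{Yuster} for a related result and \cite{KW} for recent explicit examples.

The rainbow problem goes back to Erd\H os and S\'os, who asked for the largest number of rainbow triangles in a 3-edge-colored complete graph. Balogh, Hu, Lidick\'y, Pfender, Volec and Young \cite{BHLPVY} used flag algebras to show that the maximum is $(\frac25+o(1))\binom n3$. So the iterated blow-up of a triangle, which has density $\frac14$, is not optimal.

Mubayi and Razborov \cite{MR} showed that the iterated blow-up is optimal for rainbow tournaments with $k\geq 4$ vertices, and used this to settle, in uniformities at least 4, a conjecture of Erd\H os and Hajnal in Ramsey theory. Huang asked whether the same is true for undirected rainbow cliques (see \cite{CMM}). The undirected statement is stronger, since a pair of color $ij$ no longer shows which of its ends has role $i$.

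The best previous results that we know of are due to Cairncross, Mizgerd and Mubayi \cite{CMM}. They proved that $I(R)=k!/(k^k-k)$ when $R$ is a clique with $k\geq 11$, and when $R$ is connected with minimum degree at least $C\log k$, for an absolute constant $C$. Their work leaves open whether the logarithmic degree condition is needed, and what happens for cliques with $4\leq k\leq 10$.

Our approach has a parallel in the work of Goldwasser and Hansen \cite{GH} on perfect cycles and paths in the hypercube. They bound a global density by the \emph{local density} at one vertex, and describe the copies through that vertex as a family of sequences. Their Property $U$ restricts the positions which a symbol can take in these sequences, and this limits the size of the family. Copies of a rainbow graph through a fixed vertex have a similar property.

In \cite{GH} the local bound matches the construction. Here it is too large by a factor of at most $e$, but that is close enough to force every vertex to have one dominant role. We then apply the local bound a second time, at the vertices with the most common dominant role. Sorting vertices by role and accounting for wrongly colored pairs is also the outline of \cite{MR} and \cite{CMM}. Our count is made in a single part, which keeps the errors independent of $k$.

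\section{Results}

We prove the following two theorems.

\begin{theorem}\label{main}
If $R$ is a connected rainbow graph with $k$ vertices and minimum degree at least 5, then
\[
I(R)=\frac{k!}{k^k-k}.
\]
\end{theorem}

\begin{theorem}\label{five}
If $R$ is the rainbow $K_5$, then $I(R)=\frac{5!}{5^5-5}=\frac1{26}$.
\end{theorem}

Theorem \ref{main} settles the question of whether the minimum degree must grow with $k$. Together the two theorems cover every rainbow clique with at least 5 vertices. They also give a bound for hosts of every size.

\begin{cor}\label{finite}
If $R$ is as in Theorem \ref{main} or Theorem \ref{five}, then $N(R,n)\leq\frac{n^k-n}{k^k-k}$ for all $n$, with equality when $n$ is a power of $k$.
\end{cor}

The degree condition cannot be dropped. We show in Proposition \ref{star} that the formula fails for the rainbow star with $k$ vertices, for every $k\geq 3$. It also fails for the triangle. So the least number which can replace 5 in Theorem \ref{main} is 3, 4 or 5. We have not determined which it is, but we expect the following.

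\begin{conj}\label{three}
Theorem \ref{main} holds with minimum degree 3 in place of 5.
\end{conj}

The smallest case of Conjecture \ref{three} is $K_4$, the only clique for which Huang's question remains open. For it we prove only that the inducibility lies between $\frac2{21}$ and $\frac1{10}$ (Proposition \ref{four}).

\section{Constructions}

The first construction is that of Pippenger and Golumbic \cite{PG}, started from an arbitrary host.

\begin{prop}\label{blowup}
If a host $G$ with $n\geq 2$ vertices contains $N$ copies of $R$, then $I(R)\geq\frac{k!\,N}{n^k-n}$. In particular $I(R)\geq\frac{k!}{k^k-k}$.
\end{prop}

\begin{proof}
Let $G_1=G$. To form $G_{j+1}$, replace each vertex of $G$ by a part colored as $G_j$, and color the pairs between two parts as in $G$. Then $G_j$ has $n^j$ vertices. If it has $N_j$ copies of $R$, then $N_{j+1}\geq Nn^{jk}+nN_j$. By induction,
\begin{equation}\label{iter}
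N_j\geq N\cdot\frac{n^{jk}-n^j}{n^k-n}.
\end{equation}
Now divide by $\binom{n^j}{k}$ and let $j\to\infty$. For the last statement take $G=R$.
\end{proof}

Corollary \ref{finite} follows from the two theorems and Proposition \ref{blowup}, with equality given by \eqref{iter} for $G=R$.

For stars a different construction does better.

\begin{prop}\label{star}
If $R$ is the rainbow star with $k\geq 3$ vertices, then $I(R)>\frac{k!}{k^k-k}$.
\end{prop}

\begin{proof}
Split $n$ vertices into sets $P$ and $Q$ of sizes $n/k$ and $(k-1)n/k$. Give color 0 to all pairs inside $P$ or inside $Q$. Give each pair between $P$ and $Q$ one of the $k-1$ colors of $R$, uniformly and independently at random. A copy can have its center in either set, with its leaves in the other. So the expected number of copies is
\[
(1+o(1))\frac{|P||Q|^{k-1}+|Q||P|^{k-1}}{(k-1)^{k-1}}=(1+o(1))\left(\frac nk\right)^k\left(1+\frac1{(k-1)^{k-2}}\right).
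\]
The last factor exceeds $1+\frac1{k^{k-1}-1}=\frac{k^k}{k^k-k}$.
\end{proof}

\section{Local density, roles, and sequences}\label{local}

Let $R$ be connected with $k\geq3$, and put $F=k^kI(R)/k!$. By Proposition \ref{blowup}, $F\geq 1/(1-k^{1-k})>1$. In both theorems our task is to show that
\begin{equation}\label{goal}
F\leq\frac1{1-k^{1-k}}.
\end{equation}

Let $n$ be large, and fix a host with vertex set $V$ which has $n$ vertices and $N(R,n)$ copies of $R$. All $o(1)$ terms refer to $n\to\infty$ and are uniform over the vertices.

Give each vertex weight $k/n$. The weight of a set of vertices is the sum of their weights, so $V$ has weight $k$. The weight of a pair or of a copy is the product of the weights of its vertices. Thus all the copies together have weight $F+o(1)$.

A family of copies through a vertex $v$ has \emph{density at $v$} equal to $(k/n)^{k-1}$ times its size. Likewise, a family of copies through a pair has \emph{density at that pair} equal to $(k/n)^{k-2}$ times its size. We let $D(v)$, the \emph{local density} at $v$, be the density of the family of all copies through $v$.

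\begin{lem}\label{regular}
$D(v)=F+o(1)$ for every vertex $v$. In particular $D(v)>1$.
\end{lem}

\begin{proof}
This is the usual symmetrization argument. The average of $D(v)$ is $F+o(1)$. Suppose $v$ lies in more copies than $y$, by a margin greater than $\binom{n-2}{k-2}$. Deleting $y$ and duplicating $v$ would then increase the number of copies, which is impossible. So any two local densities differ by $o(1)$.
\end{proof}

We now count the copies through a vertex as sequences. Let $S_i$ denote the set of edges of $R$ at $i$. Given nonnegative numbers $c_f$ for $f\in E(R)$ and a set $S$ of edges, we write
\[
\psi(S)=\prod_{f\in S}(e\,c_f),
\]
where $e$ is the base of the natural logarithm. We will often use the inequality $ez\leq e^z$. Since we need to change the weights at one point, the next proposition allows arbitrary ones. The random selection in its proof is of the kind used by Kr\'al', Norin and Volec \cite{KNV}.

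\begin{prop}\label{sequences}
Let $v\in V$ and $U\subseteq V\setminus\{v\}$, and give the vertices of $U$ positive weights with sum $u$. For each color $f$, including 0, let $c_f$ be the weight of $\{z\in U:\chi(vz)=f\}$. Count each copy with the product of the weights of its vertices in $U$.
\begin{enumerate}[label=(\roman*)]
\item The copies in which $v$ has role $i$ and all other vertices lie in $U$ have total at most $\left(\frac u{k-1}\right)^{k-1}$, and also at most $e^{c_0-k+1}\psi(S_i)$.
\item Let $y\notin U\cup\{v\}$. The copies through $y$ in which $v$ has role $i$ and the other $k-2$ vertices lie in $U$ have total at most $e^{c_0-k+2}\psi(S_i\setminus\{\chi(vy)\})$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $R$ is connected, we can order the roles so that $i$ comes first and every other role is adjacent in $R$ to an earlier one. Each copy in question is then a sequence beginning with $v_i=v$. Given the terms before role $j$, say that a new vertex $z$ \emph{fits} $j$ if $\chi(zv_h)=\chi_R(jh)$ for all earlier roles $h$.

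Along any one sequence, no vertex fits two roles. Indeed, suppose $z$ fits $j$, and let $h$ be an earlier neighbor of $j$. Then $\chi(zv_h)=jh$. To fit a later role $j'$, the same pair would need color $j'h$ or 0. This is our counterpart of Property $U$.

Build a sequence at random. At each step choose one of the vertices of $U$ which fit, with probability proportional to its weight, and stop if there is none. In case (ii), make one exception: if $y$ fits, choose $y$. By the previous paragraph, along a copy through $y$ the exception occurs only at the role which $y$ has in that copy.

So each copy in question is produced with probability equal to its weight divided by $a_1a_2\cdots a_p$. Here $p=k-1$ in case (i) and $p=k-2$ in case (ii), and the $a$'s are the weights of the pairwise disjoint subsets of $U$ from which the random choices were made. These probabilities have sum at most 1. Hence any upper bound on $a_1\cdots a_p$ which holds for all the copies is an upper bound on their total.

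The AM--GM inequality gives $a_1\cdots a_p\leq(u/p)^p$, which is the first bound in (i). For the other bounds let $S=S_i$ in case (i) and $S=S_i\setminus\{\chi(vy)\}$ in case (ii). The step for a neighbor $j$ of $i$ with $ij\in S$ has $a\leq c_{ij}$. The other $p-|S|$ random steps choose among vertices joined to $v$ in color 0, so their $a$'s have sum at most $c_0$. Using $a\leq e^{a-1}$ for each of these, we get
\[
a_1\cdots a_p\leq e^{c_0-p+|S|}\prod_{f\in S}c_f=e^{c_0-p}\psi(S).\qedhere
\]
\end{proof}

To add these bounds over different roles we use the weight-shifting argument of Motzkin and Straus \cite{MS}.

\begin{lem}\label{shift}
Let $p\geq3$. For each $j$ in a nonempty set $J\subseteq[k]$, let $T_j$ be a subset of $S_j$ with at least $p$ edges. If the sum of $c_f$ over $\bigcup_j T_j$ is at most $t$, then
\[
\sum_{j\in J}\psi(T_j)\leq\max_{j\in J}\left(\frac{et}{|T_j|}\right)^{|T_j|}.
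\]
In particular, if $t=q\sigma$ with $0\leq q\leq1$, then $\sum_{j\in J}\psi(T_j)\leq q^pe^\sigma$.
\end{lem}

\begin{proof}
Regard $c_f$ as the weight of $f$, and ignore the edges outside $\bigcup_jT_j$. No $T_j$ contains two disjoint edges. So if two disjoint edges have positive weight, the sum is an affine function of the amount moved from one to the other. We can therefore make one of the two weights zero without decreasing the sum.

After repeating this, any two edges of positive weight meet. If $\psi(T_j)>0$, then every edge of positive weight meets three edges at $j$, and so contains $j$. Thus at most one term is nonzero, and the AM--GM inequality gives the first bound. The second follows since $(eq\sigma/d)^d\leq q^pe^\sigma$ for $d\geq p$.
\end{proof}

For the rest of this section $R$ has minimum degree at least 5. We show that every vertex has nearly always the same role, and that the other roles stay rare even when a second vertex of the copy is prescribed.

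\begin{prop}\label{roles}
Each vertex $v$ can be assigned a role, called its \emph{own role}, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The copies in which $v$ has some other role have density at most $0.007$ at $v$.
\item For every $y\neq v$, the copies through $y$ in which $v$ has some other role have density at most $0.082$ at $vy$.
\end{enumerate}
\end{prop}

\begin{proof}
Define the numbers $c_f$ with $U=V\setminus\{v\}$, and let $s=\sum_{f\in E(R)}c_f$. Then $c_0\leq k-s$, so Lemma \ref{regular} and Proposition \ref{sequences} give
\begin{equation}\label{big}
1<D(v)\leq e^{1-s}\sum_{j=1}^k\psi(S_j).
\end{equation}

For each role $i$ let $a_i$ be the largest $c_f$ with $f\in S_i$, and put $\sigma_i=s-a_i$. We have $\sigma_i>0$, since otherwise every $\psi(S_j)$ is zero. Define $q_i\in[0,1]$ by $\sum_{f\in E(R)\setminus S_i}c_f=q_i\sigma_i$.

When its heaviest edge is removed, $S_i$ has at least 4 edges, of total weight $(1-q_i)\sigma_i$. By Lemma \ref{shift},
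\[
\psi(S_i)\leq ea_i(1-q_i)^4e^{\sigma_i}\leq(1-q_i)^4e^s.
\]
For $j\neq i$ the set $S_j$ shares at most one edge with $S_i$. That edge, if present, contributes a factor of at most $ea_i\leq e^{a_i}$ to $\psi(S_j)$. So Lemma \ref{shift}, applied to the sets $S_j\setminus S_i$, gives
\begin{equation}\label{other}
\sum_{j\neq i}\psi(S_j)\leq e^{a_i}\sum_{j\neq i}\psi(S_j\setminus S_i)\leq q_i^4e^s.
\end{equation}
In the same way, for any color $f$ the sets $S_j\setminus(S_i\cup\{f\})$ have at least 3 edges, and so
\begin{equation}\label{otherpair}
\sum_{j\neq i}\psi(S_j\setminus\{f\})\leq q_i^3e^s.
\end{equation}

Now \eqref{big} gives $(1-q_i)^4+q_i^4>1/e$. The left side is convex and symmetric about $\frac12$, and $0.777^4+0.223^4<0.367<1/e$. Hence for each $i$ either $q_i<0.223$ or $q_i>0.777$.

Suppose that $q_i>0.777$ for all $i$. Then $(1-q_i)\sigma_i\leq0.446\cdot\frac s2$, and Lemma \ref{shift} gives $\psi(S_i)\leq ea_i\cdot0.446^4e^{s/2}$. Each edge has two ends, so $\sum_i a_i\leq2s$. Since $se^{-s/2}\leq 2/e$, the right side of \eqref{big} is at most
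\[
2e^2\cdot0.446^4\cdot se^{-s/2}\leq4e\cdot0.446^4<1,
\]
a contradiction.

So some $i$ has $q_i<0.223$, and we take it as the own role of $v$. By Proposition \ref{sequences}(i) and \eqref{other}, the density in (i) is at most $eq_i^4<0.007$. For (ii) we apply Proposition \ref{sequences}(ii) with $U=V\setminus\{v,y\}$. Removing $y$ does not increase any $c_f$, so by \eqref{otherpair} the density is at most $e^2q_i^3<0.082$.
\end{proof}

Let $V_j$ be the set of vertices whose own role is $j$. A pair with ends in different parts $V_j$ and $V_l$ is \emph{wrong} if its color is not $\chi_R(jl)$. If a copy contains a wrong pair, then one of its two ends is not in its own role. So by Proposition \ref{roles}(ii),
\begin{equation}\label{wrong}
\text{the copies through a wrong pair have density at most $0.164$ at that pair.}
\end{equation}

From now on we look only at a heaviest part $W=V_i$. Let $x$ be its weight, so $x\geq1$. We call $V_l$ a \emph{neighboring part} if $il\in E(R)$. For $v\in W$, let $B(v)$ be the set of vertices which form a wrong pair with $v$, and let $\beta(v)$ be its weight. Then
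\[
b=\frac kn\sum_{v\in W}\beta(v)
\]
is the weight of the wrong pairs with an end in $W$.

A copy through $v\in W$ is \emph{good at $v$} if $v$ has role $i$ and no other vertex of the copy lies in $W\cup B(v)$. Otherwise it is \emph{bad at $v$}.

\begin{lem}\label{part}
For each $v\in W$ we have $x+\beta(v)<\frac98$. The neighboring parts have total weight greater than 4.
\end{lem}

\begin{proof}
Let $Z$ be a subset of $W\cup B(v)$ which contains $v$, and let $z$ be its weight. If $v$ has role $i$ in a copy, then no other vertex of $Z$ in that copy has its own role. So by Proposition \ref{roles}, the copies through $v$ in which $v$ does not have role $i$, or which contain another vertex of $Z$, have density at most $0.007+0.082z$ at $v$.

By Proposition \ref{sequences}(i) with $U=V\setminus Z$, the remaining copies through $v$ have density at most $\left(\frac{k-z}{k-1}\right)^{k-1}\leq e^{1-z}$. If $x+\beta(v)\geq\frac98$, we can choose $Z$ with $z=\frac98+o(1)$. This gives $D(v)<0.99$, contrary to Lemma \ref{regular}.

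Now take $Z=W\cup B(v)$. The copies good at $v$ have density at least $1-0.007-0.082\cdot\frac98>0.9$. Define the numbers $c_f$ with $U=V\setminus Z$, and let $s=\sum_{f\in E(R)}c_f$. Every vertex of $U$ joined to $v$ in a nonzero color lies in a neighboring part, so it suffices to show that $s>4$.

Let $d=|S_i|\geq5$. Since $c_0\leq k-1-s$, Proposition \ref{sequences}(i) gives
\[
0.9<e^{-s}\psi(S_i)\leq\left(\frac sd\,e^{1-s/d}\right)^d.
\]
The function $te^{1-t}$ increases to 1 on $[0,1]$. So if $s\leq4$, the right side is at most $(0.8e^{0.2})^5=0.8^5e<0.9$, a contradiction.
\end{proof}

For a copy $X$, let $m(X)$ be the number of vertices of $X\cap W$ at which $X$ is bad. The next lemma shows that copies which leave $W$ can be bad only to an extent controlled by $b$.

\begin{lem}\label{bad}
$\displaystyle\left(\frac kn\right)^k\sum_{X\not\subseteq W}m(X)\leq\frac34\,b$, where the sum is over copies $X$.
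\end{lem}

\begin{proof}
We need only consider copies which meet $W$ and are not contained in it. Let $\omega(X)$ be the number of wrong pairs in $X$ with an end in $W$.

First suppose that $X$ meets a neighboring part. We claim that $m(X)\leq2\omega(X)$.
\begin{itemize}
\item If $|X\cap W|\geq2$, choose $y\in X$ in a neighboring part $V_l$. The color $il$ occurs only once in $X$, so all but at most one of the vertices of $X\cap W$ form a wrong pair with $y$. Hence $\omega(X)\geq|X\cap W|-1\geq m(X)/2$.
\item If $X\cap W=\{v\}$ and $\omega(X)=0$, then all nonzero colors at $v$ in $X$ belong to $S_i$. There are at least two of them, so $v$ has role $i$ and $m(X)=0$.
\item If $X\cap W=\{v\}$ and $\omega(X)\geq1$, then $m(X)\leq1\leq\omega(X)$.
\end{itemize}
By \eqref{wrong}, these copies contribute at most $2\cdot0.164\,b=0.328\,b$.

Now suppose that $X$ avoids the neighboring parts. Since $R$ is connected, $X$ contains a pair $vy$ of nonzero color $f$ with $v\in W$ and $y\notin W$. This pair is wrong. Fix it, and let $U$ consist of the vertices other than $v$ and $y$ which lie outside the neighboring parts. Double the weights of the vertices of $U\cap W$. By Lemma \ref{part}, the new weight of $U$ satisfies $u\leq k-4+\frac98$.

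The doubling multiplies the amount with which $X$ is counted by $2^{|X\cap W|-1}\geq|X\cap W|\geq m(X)$. The role of $v$ is one of the two ends of $f$. Define the numbers $c_g$ using the new weights, and put $s=u-c_0$. By Proposition \ref{sequences}(ii), and Lemma \ref{shift} with $q=1$, the sum of $(k/n)^{k-2}m(X)$ over these copies through $vy$ is at most
\[
e^{c_0-k+2}\sum_{j\in f}\psi(S_j\setminus\{f\})\leq e^{c_0+s-k+2}=e^{u-k+2}\leq e^{-7/8}<0.42.
\]
Summing over the wrong pairs $vy$, these copies contribute at most $0.42\,b$. Finally, $0.328+0.42<\frac34$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A(z)=\left(\frac{k-z}{k-1}\right)^{k-1}$. We have $A(1)=1$, and for $1\leq z\leq\frac98$ Bernoulli's inequality gives
\[
-A'(z)\geq\left(1-\frac1{8(k-1)}\right)^{k-2}\geq\frac78.
\]
So by Proposition \ref{sequences}(i) and Lemma \ref{part}, the copies good at a vertex $v\in W$ have density at most
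\[
A(x+\beta(v))\leq1-\tfrac78(x-1)-\tfrac78\beta(v).
\]

The copies inside $W$ number at most $N(R,|W|)$, and $|W|\geq n/k$ tends to infinity. So they have weight at most $F(x/k)^k+o(1)$. Each is counted at $k$ vertices of $W$. We now add the local densities over $W$, using Lemma \ref{regular} on the left and Lemma \ref{bad} on the right:
\[
xF+o(1)=\frac kn\sum_{v\in W}D(v)\leq x\left(1-\tfrac78(x-1)\right)-\tfrac78b+\tfrac34b+kF\left(\frac xk\right)^k+o(1).
\]
The terms in $b$ have a nonpositive sum. Dividing by $x$, we get
\begin{equation}\label{last}
F\left(1-(x/k)^{k-1}\right)\leq1-\tfrac78(x-1)+o(1).
\end{equation}

Since $k\geq6$, the derivative of $(z/k)^{k-1}$ is less than $\frac12$ on $[1,\frac98]$. Hence
\[
1-(x/k)^{k-1}\geq1-k^{1-k}-\tfrac12(x-1)\geq(1-k^{1-k})\left(1-\tfrac78(x-1)\right).
\]
The last factor is at least $\frac{57}{64}$. So \eqref{last} gives $F(1-k^{1-k})\leq1+o(1)$, which proves \eqref{goal}.
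\end{proof}

\section{Small cliques}

For $K_5$ the constants in Proposition \ref{roles} are not available. However, there are only five parts, so we can afford to count in all of them at once. We keep the extremal host and the weights of Section \ref{local}.

\begin{lem}\label{roles5}
Let $R$ be the rainbow $K_5$. Each vertex $v$ can be assigned an own role $i$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The copies in which $v$ has some other role have density at most $0.05$ at $v$.
\item If $\chi(vy)\notin S_i$, then the copies through $vy$ have density at most $0.34$ at $vy$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $c_f$, $a_i$, $\sigma_i$ and $q_i$ as in the proof of Proposition \ref{roles}. The copies in which $v$ has role $j$ have density at most $P_j=\prod_{f\in S_j}c_f$. So $\sum_jP_j>1$, and again each $\sigma_i$ is positive.

Since $a_i+\sigma_i\leq5$, the AM--GM inequality gives $a_i(\sigma_i/3)^3\leq(5/4)^4$. Using AM--GM for $P_i$, and the first bound of Lemma \ref{shift} for the three-element sets $S_j\setminus S_i$, we get
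\[
P_i\leq\left(\tfrac54\right)^4(1-q_i)^3\qquad\text{and}\qquad\sum_{j\neq i}P_j\leq\left(\tfrac54\right)^4q_i^3.
\]
Hence $(1-q_i)^3+q_i^3>0.4096$. As $0.73^3+0.27^3=0.4087$, either $q_i<0.27$ or $q_i>0.73$.

Now $(5/4)^4\cdot0.27^3<0.05$. So $q_i>0.73$ implies $P_i<0.05$, and this cannot hold for all five roles. Choose $i$ with $q_i<0.27$. Then (i) holds.

For (ii), a pair of color 0 lies in no copy, so let $\chi(vy)=jl$ with $i\notin\{j,l\}$. If $v$ has role $j$, then the three vertices of the copy other than $v$ and $y$ are joined to $v$ by the color $ij$ and by two colors outside $S_i$. The same holds if $v$ has role $l$, with $il$ and two different colors outside $S_i$. These two sets of two colors have weights $t_1$ and $t_2$ with $t_1+t_2\leq q_i\sigma_i$. So the density at $vy$ is at most
\[
a_i\left(\frac{t_1^2}4+\frac{t_2^2}4\right)\leq q_i^2\,a_i\left(\frac{\sigma_i}2\right)^2\leq0.27^2\left(\tfrac53\right)^3<0.34.\qedhere
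\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
Define the parts $V_i$ and the wrong pairs as before. Let $x_i$ be the weight of $V_i$, and now let $b$ be the weight of all wrong pairs. Every copy has exactly one vertex in role $i$. So Lemmas \ref{regular} and \ref{roles5} give $x_i(F-0.05)\leq F+o(1)$. Hence $x_i<1.06$, and therefore also $x_i>0.76$, for each $i$.

Call a copy \emph{canonical} if all its vertices have their own roles, \emph{inner} if it lies in one part, and \emph{mixed} otherwise. Let $C$ and $M$ be the total weights of the canonical and the mixed copies. By Lemma \ref{roles5}(i), $C\geq F-5\cdot0.05-o(1)>\frac34$.

Every mixed copy contains at least three wrong pairs. If it has one vertex in each part, take a vertex which is not in its own role $i$. Only one of its four colors lies in $S_i$, so the other three pairs are wrong. Otherwise some part contains $t$ of its vertices, where $2\leq t\leq4$. Each of the other $5-t$ vertices forms a wrong pair with at least $t-1$ of these, and $(5-t)(t-1)\geq3$.

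A wrong pair between $V_i$ and $V_j$ has a color which is not in both $S_i$ and $S_j$. So Lemma \ref{roles5}(ii) applies at one of its ends, and
\[
M\leq\tfrac13\cdot0.34\,b\leq0.12\,b.
\]

Let $\beta_{ij}$ be the fraction of the pairs between $V_i$ and $V_j$ which are wrong. Then $\sum_{i<j}\beta_{ij}\geq b/1.06^2$. Averaging over the 15 ways to choose two disjoint pairs of roles, we find disjoint pairs $ij$ and $lh$ with $\beta_{ij}+\beta_{lh}\geq b/(5\cdot1.06^2)$. Put $\Pi=x_1x_2x_3x_4x_5$. A canonical copy has no wrong pair, so
\[
C\leq\Pi(1-\beta_{ij})(1-\beta_{lh})\leq\Pi\, e^{-\beta_{ij}-\beta_{lh}}.
\]
It follows that
\[
\Pi-C\geq C(\beta_{ij}+\beta_{lh})\geq\frac{0.75\,b}{5\cdot1.06^2}\geq0.13\,b\geq M.
\]

Put $p_i=x_i/5$. The inner copies have weight at most $F\sum_ip_i^5+o(1)$. Therefore
\[
F\Big(1-\sum_ip_i^5\Big)\leq C+M+o(1)\leq5^5p_1p_2p_3p_4p_5+o(1).
\]
Expanding $(\sum_ip_i)^5$ shows that $1-\sum_ip_i^5$ is a sum of $5^5-5$ monomials. By symmetry their geometric mean is $p_1p_2p_3p_4p_5$, so $1-\sum_ip_i^5\geq(5^5-5)p_1p_2p_3p_4p_5$. The product is bounded away from zero, so $F\leq5^5/(5^5-5)$. This is \eqref{goal}.
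\end{proof}

So Conjecture \ref{three} holds for $K_5$. For $K_4$ the argument breaks down at its first step. If all six $c_f$ equal $\frac23$, then $\sum_jP_j=\frac{32}{27}$, which exceeds the value $F=\frac{64}{63}$ of the iterated blow-up. Thus the local bound alone does not single out a role. We can still come within five percent of the conjectured value.

\begin{prop}\label{four}
If $R$ is the rainbow $K_4$, then $\frac2{21}\leq I(R)\leq\frac1{10}$.
\end{prop}

\begin{proof}
The lower bound is Proposition \ref{blowup}. For the upper bound, take a host with $n$ vertices and $N$ copies. We may recolor the pairs of color 0 arbitrarily, as they lie in no copy. Identify color 12 with 34, color 13 with 24, and color 14 with 23. Every triple which lies in a copy becomes a rainbow triangle in a 3-edge-coloring of $K_n$. By the theorem of \cite{BHLPVY} stated in Section 1, there are at most $(\frac25+o(1))\binom n3$ such triples.

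Return to the six colors. For a copy $X=\{v_1,v_2,v_3,v_4\}$, let $T_i(X)$ be the set of vertices which complete $X\setminus\{v_i\}$ to a copy. The colors of this triple show that such a vertex has role $i$, so it is joined to $v_l$ in color $il$ for each $l\neq i$. Hence the four sets $T_i(X)$ are disjoint, and $\sum_i1/|T_i(X)|\geq16/n$.

When we sum over all copies $X$, each triple which lies in a copy contributes exactly 1. So $16N/n\leq(\frac25+o(1))\binom n3$, and $N\leq(\frac1{10}+o(1))\binom n4$.
\end{proof}

\end{document}
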